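\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{mathptmx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ot}{\otimes}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
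\numberwithin{equation}{section}

\title{Adams operations, group rings, and the\\ reconstruction of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}

\begin{abstract}
\noindent
Abstract:
A finite group is determined neither by its integral group ring nor by the monoidal category of its complex representations. We show that it is not determined by the two together. We construct non-isomorphic finite groups and an isomorphism between their integral group rings that induces a monoidal equivalence of representation categories over every commutative ring in which~$2$ is invertible. The equivalence preserves all Adams operations, and it preserves tensor products up to natural isomorphism over every field. The isomorphism lifts to the group rings over the sphere spectrum. The two groups also have the same table of marks and, at each prime, the same completed classifying space.
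\end{abstract}


\section{Introduction}

Brauer~\cite{Brauer} asked what has to be added to the character table of a finite group~$G$ in order to determine~$G$. Tannaka duality gives one answer: the category of complex representations, with its tensor product and its symmetry, is enough~\cite{DM}. The question remains whether the symmetry can be replaced by other information from representation theory.

The natural candidates are known to fail one at a time. Dade~\cite{Dade} found non-isomorphic groups with the same character table and the same Adams operations. The table of marks does not repair this, by work of Kimmerle and Roggenkamp~\cite{KR}; see also the lists in~\cite{JMR}. Etingof--Gelaki~\cite{EG}, Davydov~\cite{Davydov}, and Izumi--Kosaki~\cite{IK} found non-isomorphic groups that are \emph{isocategorical}, which means that their categories of complex representations are monoidally equivalent. Hertweck~\cite{Hertweck} settled Higman's isomorphism problem by finding non-isomorphic groups with isomorphic integral group rings. The survey~\cite{MdR} describes the history of that problem.

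The last two invariants are of different kinds. The integral group ring knows all integral and modular representations, but it is given without a comultiplication. The monoidal category knows the comultiplication up to a twist, but only in characteristic zero. One might therefore hope to recover the group from a combination of them. Meir and Szymik~\cite{MS} proved that the monoidal category determines the odd Adams operations, and they asked whether adding the second Adams operation already determines the group.

\subsection{The main result}

We show that one pair of groups defeats all of these invariants at once. For a ring isomorphism~$\Phi\colon\Z H\to\Z G$ and a commutative ring~$R$, let~$F_R$ be the equivalence from~$RG$--modules to~$RH$--modules that is given by restriction along~$\Phi$.

\begin{theorem}\label{thm:main}
There are non-isomorphic finite solvable groups~$G$ and~$H$ and an isomorphism $\Phi\colon\Z H\to\Z G$ of augmented rings such that the following statements hold.
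\begin{enumerate}[label={\upshape(\arabic*)},itemsep=2pt]
\item If~$2$ is invertible in~$R$, then~$F_R$ has the structure of a monoidal equivalence.
\item If~$R$ is any local ring, there are natural isomorphisms~$F_R(V\ot V')\cong F_R(V)\ot F_R(V')$. In particular, the Green rings of~$G$ and~$H$ over every field are isomorphic.
\item The isomorphism~$\rmR(G)\cong\rmR(H)$ induced by~$F_\bbC$ preserves all Adams operations.
\item The isomorphism~$\Phi$ is induced by an equivalence~$\bbS[H]\simeq\bbS[G]$ of associative ring spectra between the spherical group rings.
\item There is a bijection between~$G$ and~$H$ that identifies their subgroups and the conjugacy relation among these. In particular, the groups have the same table of marks.
\item For every prime~$\ell$, the~$\ell$--completions of~$\rmB G$ and~$\rmB H$ are homotopy equivalent.
\end{enumerate}
\end{theorem}

We know of no earlier pair of non-isomorphic finite groups that are isocategorical and have isomorphic integral group rings, nor of a published pair shown to have equivalent spherical group rings.

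The theorem has one exception built into it. In characteristic~$2$, the isomorphisms in~(2) are not claimed to be compatible with the associativity of the tensor product. This exception is necessary: the argument of Etingof and Gelaki shows that the monoidal category in characteristic~$2$ does determine the group. We recall this in Proposition~\ref{prop:two}.

\subsection{Implications}

Here are six statements about a pair of finite groups.
\begin{enumerate}[noitemsep,leftmargin=5em]
\item[(I)] They are isomorphic.
\item[(M$_2$)] Their representation categories over~$\overline{\F}_2$ are monoidally equivalent.
\item[(M$_0$)] Their representation categories over~$\bbC$ are monoidally equivalent.
\item[(S)] Their spherical group rings are equivalent.
\item[(Z)] Their integral group rings are isomorphic.
\item[(A)] They have the same character table with the same Adams operations.
\end{enumerate}
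The known implications include
\[
\text{(I)}\Longleftrightarrow\text{(M$_2$)}\Longrightarrow\text{(M$_0$)}
\qquad\text{and}\qquad
\text{(I)}\Longrightarrow\text{(S)}\Longrightarrow\text{(Z)}\Longrightarrow\text{(A)};
\]
see~\cite{Passman} for the last one. By Theorem~\ref{thm:main}, the conjunction of~(M$_0$),~(S),~(Z), and~(A) does not imply~(I), even if all four come from the same functor.

Question~6.4 in~\cite{MS} concerns the conjunction of~(M$_0$) and~(A). Its answer is therefore negative, and it stays negative when the Adams operations are replaced by the whole additive representation theory of the group. Indeed, statement~(S) implies that the objects with a~$G$--action and the objects with an~$H$--action in any presentable stable~$\infty$--category form equivalent~$\infty$--categories. The answer also stays negative when we add the Burnside ring and the cohomology, which are the invariants that are used in~\cite{MS} to separate isocategorical groups of order~$64$. By part~(6), the same goes for the Morava~E-theory of the classifying space, with its power operations, at all primes and all heights.

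\subsection{Outline}

The group~$H$ will arise from~$G$ by changing the multiplication with a central cocycle. Section~\ref{sec:twist} explains how such a change can be undone in a group ring. In Section~\ref{sec:groups} we define the groups and prove that they are not isomorphic. In Section~\ref{sec:tensor} we undo the change in two ways, once over~$\Z[1/2]$ and once over~$\Z[1/3]$. The first of these comes from a Drinfeld twist. Gluing them gives~$\Phi$, and we deduce parts~(1)--(3) of Theorem~\ref{thm:main}. Parts~(4)--(6) are proved in Section~\ref{sec:sphere}. Section~\ref{sec:final} treats characteristic~$2$ and ends with a question.

Several of the ideas have a history. Changing a group basis by means of a unit that normalizes the group is due to Mazur~\cite{Mazur}, and it is the basis of~\cite{Hertweck}. Such units over semilocal rings were constructed by Roggenkamp and Zimmermann~\cite{RZ}. Our groups have the same general shape as Hertweck's, with a~$2$--group acting on a group of odd order and class two. The Drinfeld twist is of the kind classified in~\cite{EG} and~\cite{Davydov}, and the encoding of a graph in a nilpotent group is a variant of Mekler's construction~\cite{Mekler}.

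\subsection{Notation and conventions}

Coefficient rings are commutative, and tensor products of modules are taken over them. We write~$\Delta$ for the comultiplication of a group ring, and~$\widehat S=|S|^{-1}\sum_{g\in S}g$ for the idempotent of a subgroup~$S$. The complex representation ring~$\rmR(G)$ is viewed as a ring of characters, so that the Adams operations are given by~$(\Psi^n\chi)(g)=\chi(g^n)$. The symbols~$\Z_{(\ell)}$ and~$\Z_\ell$ denote the localization and the completion of~$\Z$ at~$\ell$. Modules over a group are written additively, except when their elements are multiplied in a larger group or in a group ring. Associative ring spectra are~$\mathbb{E}_1$--rings in the sense of~\cite{Lurie}.


\section{Twisted multiplications and group rings}\label{sec:twist}

In this section,~$G$ is any finite group together with a central involution~$z$ and homomorphisms
\[
\sigma\colon G\longrightarrow\Z/2,\qquad\nu\colon G\longrightarrow\Z/4
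\]
that vanish on~$z$. We assume that~$\nu$ is surjective.

\subsection{Changing the multiplication}

Let~$H$ be the set~$G$ with the multiplication
\begin{equation}\label{eq:H}
g\circ h=z^{\nu(g)\sigma(h)}gh.
\end{equation}
This is a group because the exponent is bilinear. The conjugate of~$h$ by~$g$ and the~$n$--th power of~$g$, both computed in~$H$, are
\begin{equation}\label{eq:conj}
z^{\nu(g)\sigma(h)+\nu(h)\sigma(g)}ghg^{-1}
\qquad\text{and}\qquad
z^{\nu(g)\sigma(g)n(n-1)/2}g^n.
\end{equation}

\begin{definition}
A \emph{corrector} over~$R$ is an element~$w\in RG$ of augmentation~$1$ that is supported on~$\ker\nu\cap\ker\sigma$ and satisfies
\[
w^2=1\qquad\text{and}\qquad gwg^{-1}=z^{\sigma(g)}w\quad\text{for all }g\in G.
\]
\end{definition}

\begin{lemma}\label{lem:iota}
If~$w$ is a corrector over~$R$, then~$\iota_w(g)=gw^{\nu(g)}$ defines an isomorphism~$\iota_w\colon RH\to RG$ of augmented algebras. Any two correctors commute, and their product is central.
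\end{lemma}

\begin{proof}
We have~$gw^{\nu(g)}hw^{\nu(h)}=z^{\nu(g)\sigma(h)}ghw^{\nu(gh)}$, so that~$\iota_w$ is multiplicative. It is the identity on the span of the elements with even~$\nu$. On the span of the other elements, it is right multiplication by~$w$, which is a bijection of that span. A corrector commutes with~$\ker\sigma$, and hence with every other corrector. Conjugation by~$g$ multiplies a product of two correctors by~$z^{2\sigma(g)}=1$.
\end{proof}

\subsection{An inner automorphism}

The next lemma will be applied in~$\Q G$ and in the group ring of~$G\times G$.

\begin{lemma}\label{lem:inner}
Let~$\Lambda$ be a ring that contains~$G$ as a group of units, and let~$(\,\eta_i\,|\,i\in\Z/4\,)$ be orthogonal idempotents in~$\Lambda$ with~$g\eta_ig^{-1}=\eta_{i+\nu(g)}$. Let~$\zeta\in\Lambda$ commute with~$G$ and with the~$\eta_i$, and assume
\begin{equation}\label{eq:support}
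\zeta^2=1,\qquad(\zeta-1)(1-\eta_0-\eta_1-\eta_2-\eta_3)=0.
\end{equation}
Then~$\alpha=1+(\zeta-1)(\eta_1+\eta_3)$ satisfies~$\alpha^2=1$ and~$\alpha g\alpha=g\zeta^{\nu(g)}$ for all~$g\in G$. Moreover,~$\alpha$ is a product of six elements of the form~$1+y$ with~$y^2=0$.
\end{lemma}

\begin{proof}
The element~$\alpha$ equals~$\zeta$ on the idempotent~$\eta_1+\eta_3$ and~$1$ on its complement. Hence~$\alpha^2=1$. If~$\nu(g)$ is even, then~$g$ commutes with~$\alpha$. If~$\nu(g)$ is odd, then~$g^{-1}\alpha g=1+(\zeta-1)(\eta_0+\eta_2)$, and the product of this element with~$\alpha$ is~$\zeta$ by~\eqref{eq:support}.

The last claim is Whitehead's lemma. Suppose that~$y\in\eta_1\Lambda\eta_3$ and~$y'\in\eta_3\Lambda\eta_1$ satisfy~$yy'=\eta_1$ and~$y'y=\eta_3$. Both have square zero, and
\[
(1+y)(1-y')(1+y)=1-\eta_1-\eta_3+y-y'.
\]
Choose~$h\in G$ with~$\nu(h)=2$. Apply the formula to the pair~$(\zeta\eta_1h,\zeta\eta_3h^{-1})$ and to the pair~$(-\eta_1h,-\eta_3h^{-1})$. The product of the two results is~$1-\eta_1-\eta_3+\zeta\eta_1+\zeta\eta_3=\alpha$.
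\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Let~$w$ be a corrector over~$\Z[1/2]$, and let~$w'$ be a corrector over~$\Z_{(2)}$. Assume that~$\Q G$ contains idempotents~$\eta_i$ that satisfy the hypotheses of Lemma~\ref{lem:inner} for~$\zeta=ww'$. Then there is an isomorphism~$\Phi\colon\Z H\to\Z G$ of augmented rings that is conjugate to~$\iota_w$ by a unit of~$\Z[1/2]G$ and conjugate to~$\iota_{w'}$ by a unit of~$\Z_{(2)}G$.
\end{proposition}

\begin{proof}
Let~$\alpha=(1+y_1)\cdots(1+y_6)$ be the element of~$\Q G$ from Lemma~\ref{lem:inner}. It commutes with~$w'$, since~$w'$ is supported on~$\ker\nu$. Therefore
\[
\alpha\,\iota_{w'}(g)\,\alpha=g(\zeta w')^{\nu(g)}=\iota_w(g).
\]
For an integer~$m$, set~$\beta=(1+my_1)\cdots(1+my_6)$. If~$m$ is divisible by the odd parts of the denominators of all~$y_j$, then~$\beta$ is a unit of~$\Z[1/2]G$, because~$1+my_j$ has the inverse~$1-my_j$. If~$m$ is congruent to~$1$ modulo a sufficiently high power of~$2$, then~$\alpha\beta$ lies in~$1+2\Z_{(2)}G$, so that it is a unit of~$\Z_{(2)}G$. The Chinese remainder theorem provides an~$m$ with both properties. Define an isomorphism~$\Phi\colon\Q H\to\Q G$ by
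\[
\Phi(h)=\beta^{-1}\iota_w(h)\beta=(\alpha\beta)^{-1}\iota_{w'}(h)(\alpha\beta).
\]
By the first formula, it maps~$\Z[1/2]H$ onto~$\Z[1/2]G$. By the second, it maps~$\Z_{(2)}H$ onto~$\Z_{(2)}G$. Taking intersections, we get~$\Phi(\Z H)=\Z G$.
\end{proof}


\section{The two groups}\label{sec:groups}

We will now define a group~$G=N\rtimes P$, where~$P$ is a~$2$--group and~$N$ is a~$3$--group. We have not tried to make it small.

\subsection{Quadratic forms}

Every symplectic automorphism of a vector space over~$\F_2$ preserves some quadratic refinement of the symplectic form, compare~\cite{Atiyah}, but a group of automorphisms need not. We start with a small example of this.

Let~$\Tr\colon\F_4\to\F_2$ be the trace. The additive group~$\F_4$ acts on~$W=\F_4^2$ by~$e\cdot(a,b)=(a,b+ea)$, and this action preserves the alternating form
\[
\langle(a,b),(a',b')\rangle=\Tr(ab'+a'b).
\]
A \emph{refinement} is a function~$q\colon W\to\F_2$ with~$q(v+v')=q(v)+q(v')+\langle v,v'\rangle$. The refinements are the functions~$q_{\mu,\lambda}(a,b)=\Tr(ab+\mu b+\lambda a)$ with~$\mu,\lambda\in\F_4$. Since~$\Tr(ea^2)=\Tr(e^2a)$, we have
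\begin{equation}\label{eq:q}
q_{\mu,\lambda}(e\cdot(a,b))=q_{\mu,\lambda}(a,b)+\Tr\bigl((e^2+\mu e)a\bigr).
\end{equation}
Thus~$e$ fixes~$q_{\mu,\lambda}$ if and only if~$e\in\{0,\mu\}$. This proves the following.

\begin{lemma}\label{lem:refinement}
Every proper subgroup of~$\F_4$ fixes a refinement, and~$\F_4$ itself fixes none.
\end{lemma}

The group~$T=\F_4\times\rmC_2$ acts on~$X=W\oplus W$, with~$\F_4$ acting on both summands and~$\rmC_2$ exchanging them. Let~$\pi\colon X\to W$ be the sum map, and let~$K=\Hom(X,\F_2)$. We define two functions~$X\to\F_2$ by
\[
c(v)=q_{1,0}(\pi v),\qquad z(v)=\Tr(a)\quad\text{if }\pi v=(a,b).
\]
Then~$z$ is a non-zero~$T$--invariant element of~$K$. The function~$c$ is not linear. It is fixed by~$\rmC_2$, and~\eqref{eq:q} gives
\begin{equation}\label{eq:c}
e\cdot c=c+\Tr(e)z\qquad\text{for }e\in\F_4.
\end{equation}
Hence~$L=K\oplus\F_2c$ is a~$T$--module of functions on~$X$. For~$v\in X$, define~$v^\flat\in K$ by~$v^\flat(v')=\langle\pi v,\pi v'\rangle$. The map~$v\mapsto v^\flat$ is linear and~$T$--equivariant, and
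\begin{equation}\label{eq:polar}
c(v+v')=c(v)+c(v')+v^\flat(v').
\end{equation}

\subsection{The Sylow 2--subgroup}

Consider the~$T$--module~$B=L^8\oplus X$. We identify~$L$ with the diagonal in~$L^8$, so that we have~$K\subset L\subset B$. Let~$\xi$ be the automorphism of~$B$ that permutes the eight summands of~$L^8$ cyclically and sends~$v\in X$ to~$v+v^\flat$. It has order~$8$, it commutes with~$T$, and it fixes~$L$ pointwise. The subspace
\[
A=K\oplus X
\]
is stable under~$\xi$ and~$T$. Let
\[
E=\langle\,x,r,s,t\,|\,x\text{ and }r\text{ are central},\ x^{2048}=r^2=s^{32}=t^{32}=1,\ [s,t]=x^{64}\,\rangle.
\]
This is a semi-direct product~$(\rmC_{2048}\times\rmC_2\times\rmC_{32})\rtimes\rmC_{32}$. We let~$E$ act on~$B$ by sending~$x$ to~$\xi$, the element~$r$ to the generator of~$\rmC_2\leqslant T$, and~$s,t$ to a basis of~$\F_4\leqslant T$. Both~$z$ and~$x^{1024}$ are central involutions in~$B\rtimes E$, and we identify them:
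\[
P=(B\rtimes E)/\langle\,zx^{1024}\,\rangle.
\]
The groups~$B$ and~$E$ embed in~$P$, and~$x^8$ is central in~$P$.

Let~$\nu\colon P\to\Z/4$ be the homomorphism with~$\nu(x)=1$ that vanishes on~$B,r,s,t$. Let~$g\mapsto\bar g$ be the homomorphism~$P\to\F_4$ that sends~$s,t$ to the chosen basis and vanishes on~$B,r,x$. We set~$\sigma(g)=\Tr(\bar g)$. In multiplicative notation,~\eqref{eq:c} becomes
\begin{equation}\label{eq:cP}
gcg^{-1}=z^{\sigma(g)}c\qquad\text{for }g\in P.
\end{equation}
We call a subgroup \emph{small} if~$\nu$ vanishes on it and its image in~$\F_4$ is a proper subgroup.

\begin{lemma}\label{lem:P}
\begin{enumerate}[label={\upshape(\alph*)},noitemsep]
\item If~$g\in P$ and~$\nu(g)\neq0$, then~$L\subseteq(g-1)B$.
\item Every subgroup of~$P$ that is not small contains~$x^{128}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since~$T$ has exponent~$2$, the element~$g^2$ acts on~$B$ as~$\xi^{2\nu(g)}\neq1$. Hence a power of~$g$ acts as~$\xi^4$, and~$(g-1)B$ contains~$(\xi^4-1)B$. The map~$\xi^4-1$ sends~$(l,l,l,l,0,0,0,0)$ to the diagonal element~$l$.

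(b) Suppose first that the subgroup contains an element~$g=bh$ with~$b\in B$ and~$h=x^jr^is^mt^n$, where~$4\nmid j$. As~$h^8$ centralizes~$B$, and~$B$ has exponent~$2$, we have~$g^{16}=h^{16}$. The relations in~$E$ give~$(s^mt^n)^{64}=1$. Therefore~$g^{64}=x^{64j}$, and~$x^{128}$ is a power of this element. Suppose next that the subgroup contains two elements whose images form a basis of~$\F_4$. Their commutator is~$bx^{64j}$ with~$b\in B$ and~$j$ odd, and its square is~$x^{128j}$.
\end{proof}

\subsection{The Sylow 3--subgroup}

Set~$Q=P/A\langle x^8\rangle$. By Frucht's theorem~\cite{Frucht}, every finite group is the automorphism group of a finite simple graph in which each vertex has degree three. Take such a graph for~$Q$ and subdivide every edge once. The result is a graph~$\Gamma$ with~$\Aut(\Gamma)=Q$ that has no cycles of length three or four, and in which every vertex has degree at least two.

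Let~$\F$ be a finite field of characteristic~$3$ with an element~$\omega$ of multiplicative order~$1024$. Let~$U$ be the~$\F E$--module induced from the character~$x\mapsto\omega$ of~$\langle x\rangle$. Then~$x$ acts on~$U$ as the scalar~$\omega$, and~$U$ is a module for~$P/B=E/\langle x^{1024}\rangle$. Put
\[
M_1=\bigoplus_iU_i,\qquad
M_2=\Lambda^2M_1\big/\langle\,U_i\wedge U_j\,|\,i=j\text{ or }i\text{ is adjacent to }j\,\rangle,
\]
where there is one copy~$U_i$ of~$U$ for each vertex~$i$ of~$\Gamma$. The group~$P$ acts on~$M_1$ by acting on~$U$ and permuting the vertices at the same time, and this induces an action on~$M_2$. We define~$N$ to be the set~$M_1\times M_2$ with the multiplication
\[
(m,y)(m',y')=(m+m',\,y+y'+m\wedge m').
\]
This is a group of exponent~$3$, with commutator subgroup~$M_2$, on which~$P$ acts. The subgroup~$A$ acts trivially. The element~$x^{256}$ acts on~$M_1$ by the scalar~$\omega^{256}$ of order~$4$, and on~$M_2$ by~$-1$. Therefore,
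\begin{equation}\label{eq:fpf}
\text{$x^{256}$ fixes no element of~$N$ other than~$1$.}
\end{equation}

\begin{lemma}\label{lem:graph}
There is a homomorphism~$\Aut(N)\to Q$ whose composition with~$P\to\Aut(N)$ is the projection~$P\to Q$.
\end{lemma}

\begin{proof}
For~$m\in M_1$, let~$C(m)$ be the space of all~$m'\in M_1$ with~$m\wedge m'=0$ in~$M_2$. This condition says that lifts of~$m$ and~$m'$ to~$N$ commute. In coordinates, it says that
\[
m_i\ot m'_j=m'_i\ot m_j
\]
for all distinct non-adjacent vertices~$i,j$. If~$m$ is supported on a single vertex~$i$, then~$C(m)$ contains~$U_i$ and the~$U_j$ for all neighbours~$j$ of~$i$. Hence~$|C(m)|\geqslant|U|^3$.

Assume that the support~$I$ of~$m$ has at least two vertices, and let~$m'\in C(m)$. If~$j\notin I$, then~$m'_j=0$ unless~$j$ is adjacent to every vertex in~$I$. There is at most one such~$j$, since~$\Gamma$ has no cycle of length four. If~$i,j\in I$ are not adjacent, then~$m'_i$ determines~$m'_j$. Choose one vertex from each connected component of the complement graph on~$I$, and add the common neighbour of~$I$ if there is one. The coordinates at these vertices determine~$m'$. They are pairwise adjacent, so that there are at most two of them. Hence~$|C(m)|\leqslant|U|^2$.

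It follows that every automorphism of~$N$ induces an additive automorphism of~$M_1=N/M_2$ that preserves the union of the~$U_i$. Two non-zero elements of this union lie in the same~$U_i$ if and only if their sum lies in the union. So the automorphism permutes the~$U_i$. It preserves adjacency, since distinct vertices~$i,j$ are adjacent if and only if~$U_i\wedge U_j=0$ in~$M_2$. This defines the homomorphism to~$\Aut(\Gamma)=Q$.
\end{proof}

\subsection{Definition and first properties}

\begin{definition}
From now on,~$G=N\rtimes P$. We extend~$\nu$, $\sigma$, the map~$g\mapsto\bar g$, and the notion of a small subgroup to~$G$ through the projection onto~$P$. The group~$H$ is defined by~\eqref{eq:H}.
\end{definition}

Since~$A$ centralizes~$N$, the subgroups~$A$ and~$K$ are normal in~$G$, and~$z$ is central. Both~$G$ and~$H$ are solvable.

\begin{lemma}\label{lem:G}
\begin{enumerate}[label={\upshape(\alph*)},noitemsep]
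\item A subgroup of~$G$ that is not small contains a conjugate of~$x^{128}$. The eighth power of this conjugate is~$z$.
\item If~$S\leqslant G$ is small, there is a~$k\in K$ with~$gkg^{-1}=z^{\sigma(g)}k$ for all~$g\in S$.
\item If~$g\in G$ and~$\nu(g)\neq0$, then all elements of~$gK$ are conjugate to~$g$.
\item If~$\varepsilon\neq\widehat N$ is a primitive central idempotent of~$\Q N$, then its stabilizer in~$P$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A subgroup and its Sylow~$2$--subgroups have the same image in~$\Z/4\times\F_4$. Conjugate one of the latter into~$P$ and use Lemma~\ref{lem:P}(b).

(b) By Lemma~\ref{lem:refinement}, the image of~$S$ in~$\F_4$ fixes a refinement~$q$. Then~$k=c+q\circ\pi$ lies in~$K$, and it has the required property by~\eqref{eq:c}.

(c) Write~$g=ng_0$ with~$n\in N$ and~$g_0\in P$. By Lemma~\ref{lem:P}(b) and~\eqref{eq:fpf}, the element~$g_0$ fixes only~$1\in N$. Its conjugates under~$N$ therefore fill the coset~$Ng_0$. As~$K$ is normal, we may assume~$g=g_0$. By Lemma~\ref{lem:P}(a), the conjugates of~$g$ under~$B$ then include all of~$Lg\supseteq gK$.

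(d) Otherwise~$x^{128}$ fixes~$\varepsilon$. Since~$N$ has exponent~$3$, at most two irreducible complex characters belong to~$\varepsilon$, and~$x^{256}$ fixes each of them. They are non-trivial. By Brauer's permutation lemma,~$x^{256}$ then stabilizes a non-trivial conjugacy class of~$N$. That class has odd size, so that it contains a fixed point. This contradicts~\eqref{eq:fpf}.
\end{proof}

\begin{proposition}\label{prop:noniso}
The groups~$G$ and~$H$ are not isomorphic.
\end{proposition}

\begin{proof}
By~\eqref{eq:H} and~\eqref{eq:conj}, the group~$N$ is also a normal Sylow subgroup of~$H$, and every element acts on it in~$H$ as it does in~$G$. The subset~$P$ is a Sylow~$2$--subgroup of~$H$.

Let~$f\colon G\to H$ be an isomorphism. Then~$f(N)=N$, and we may assume~$f(P)=P$. After composing~$f$ with conjugation by an element of~$P$, we may also assume that~$f|_N$ has trivial image under the homomorphism of Lemma~\ref{lem:graph}. The automorphism~$f|_N$ conjugates the action of~$g\in P$ on~$N$ into that of~$f(g)$. Hence~$g$ and~$f(g)$ have the same image in~$Q$. For~$g\in\{x,r,s,t\}$ we can thus write
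\[
f(g)\in a_g\,g\,\langle x^8\rangle,\qquad a_g=k_g+v_g\in K\oplus X=A.
\]
In particular,~$f$ does not change the values of~$\nu$ and~$\sigma$ on these four elements.

Let~$g\in\{s,t\}$. Since~$g$ commutes with~$r$ and~$x$ in~$G$, the element~$f(g)$ commutes with~$f(r)$ and~$f(x)$ in~$H$. As~$x^8$ is central, this amounts to the equations
\begin{align}
(g-1)a_r+(r-1)a_g&=0,\label{eq:r}\\
(g-1)a_x+(x-1)a_g&=\sigma(g)z\label{eq:x}
\end{align}
in~$A$. Write~$v_r=(v_1,v_2)\in W\oplus W$. We have~$(r-1)v_g=(\pi v_g,\pi v_g)$, so that the~$X$--component of~\eqref{eq:r} gives~$\pi v_g=(g-1)v_1$. With~$k=(v_1,0)^\flat$, which does not depend on~$g$, we get
\[
(x-1)a_g=v_g^\flat=(g-1)k.
\]
By~\eqref{eq:c}, the~$K$--component of~\eqref{eq:x} now reads~$(g-1)(c+k_x+k)=0$. The function~$c+k_x+k$ on~$X$ is therefore fixed by~$s$ and~$t$. Its restriction to~$W\oplus0$ is a refinement that is fixed by~$\F_4$, contrary to Lemma~\ref{lem:refinement}.
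\end{proof}


\section{Preservation of tensor products and Adams operations}\label{sec:tensor}

In this section we construct~$\Phi$ and prove the first three parts of Theorem~\ref{thm:main}.

\subsection{The isomorphism of integral group rings}

For~$v\in X$, let~$f_v\in\Z[1/2]K$ be the idempotent of the character~$k\mapsto(-1)^{k(v)}$. If~$g\in G$ acts on~$K$ through~$\tau\in T$, then~$gf_vg^{-1}=f_{\tau v}$. We have~$z=\sum_v(-1)^{z(v)}f_v$ and~$c(0)=0$. By~\eqref{eq:c}, the element
\begin{equation}\label{eq:w}
w=\sum_{v\in X}(-1)^{c(v)}f_v
\end{equation}
is therefore a corrector over~$\Z[1/2]$.

For the second corrector, let~$\mathcal E$ be the set of primitive central idempotents of~$\Q N$ other than~$\widehat N$. They lie in~$\Z[1/3]N$. The rule~$g*k=z^{\sigma(g)}gkg^{-1}$ defines an action of~$P$ on the set~$K$. By parts~(b) and~(d) of Lemma~\ref{lem:G}, the stabilizer of each~$\varepsilon\in\mathcal E$ has a fixed point for this action. So we can choose a~$P$--equivariant map~$\varepsilon\mapsto k_\varepsilon$ from~$\mathcal E$ to~$(K,*)$. Put
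\begin{equation}\label{eq:w'}
w'=c\,\widehat N+\sum_{\varepsilon\in\mathcal E}k_\varepsilon\,\varepsilon,
\end{equation}
where~$c\in L$ is now regarded as a group element. Since~$K$ centralizes~$N$, and~$\widehat N$ is central in~$\Q G$, the element~$w'$ commutes with~$N$ and has square~$1$. Equivariance and~\eqref{eq:cP} give~$gw'g^{-1}=z^{\sigma(g)}w'$ for~$g\in P$. Finally,~$w'$ has augmentation~$1$ and is supported on~$NL$. It is thus a corrector over~$\Z[1/3]\subset\Z_{(2)}$.

It remains to find the idempotents for Proposition~\ref{prop:glue}. A~$P$--set whose stabilizers lie in~$\ker\nu$ admits an equivariant map to~$\Z/4$. This applies to~$\mathcal E$ by Lemma~\ref{lem:G}(d). It also applies to the set of those primitive idempotents of~$\Q B$ whose characters are non-trivial on~$L$. Indeed, a character that is fixed by~$g$ is trivial on~$(g-1)B$, and we can use Lemma~\ref{lem:P}(a). Summing over the fibres of such maps, we get orthogonal decompositions
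\[
1-\widehat N=\varepsilon_0+\varepsilon_1+\varepsilon_2+\varepsilon_3,\qquad
1-\widehat L=\theta_0+\theta_1+\theta_2+\theta_3
\]
in which conjugation by~$g\in P$ adds~$\nu(g)$ to the indices. Set
\[
\eta_i=\varepsilon_i+\widehat N\theta_i.
\]
These are orthogonal idempotents that commute with~$N$, and so~$g\eta_ig^{-1}=\eta_{i+\nu(g)}$ for all~$g\in G$. Their sum is~$1-\widehat{NL}$. The central element~$ww'$ has square~$1$ and augmentation~$1$, and it is supported on~$NL$. Hence~$(ww'-1)\widehat{NL}=0$, and~\eqref{eq:support} holds.

Proposition~\ref{prop:glue} now yields the isomorphism
\[
\Phi\colon\Z H\longrightarrow\Z G.
\]
Restrictions along conjugate homomorphisms are naturally isomorphic. We may therefore replace~$F_R$ by the restriction functor~$\iota_w^*$ if~$R$ is a~$\Z[1/2]$--algebra, and by~$\iota_{w'}^*$ if~$R$ is a~$\Z_{(2)}$--algebra.

\subsection{Tensor products}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
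Regard the elements~$v\in X$ as elements of the abelian group~$A$, and put
\[
J=\sum_{v\in X}f_v\ot v,\qquad\Omega=\sum_{v\in X}f_v\ot v^\flat.
\]
These are elements of square~$1$ in the commutative ring~$\Z[1/2][A\times A]$. The identities $\Delta(f_v)=\sum_{v'+v''=v}f_{v'}\ot f_{v''}$ and~$\Delta(v)=v\ot v$ give
\[
(\Delta\ot\id)(J)=J_{13}J_{23},\qquad(\id\ot\Delta)(J)=J_{12}J_{13}.
\]
Consequently,
\begin{equation}\label{eq:cocycle}
(J\ot1)\,(\Delta\ot\id)(J)=(1\ot J)\,(\id\ot\Delta)(J).
\end{equation}
The augmentation of either tensor factor sends~$J$ to~$1$. From~\eqref{eq:polar} we get
\[
\Omega=\sum_{v,v'}(-1)^{v^\flat(v')}f_v\ot f_{v'}=\Delta(w)(w\ot w).
\]
The subgroups~$N$ and~$B$ centralize~$A$, the group~$T$ leaves~$J$ and~$\Omega$ invariant, and~$x$ fixes~$\Omega$ and sends~$J$ to~$J\Omega$. Thus~$\Delta(g)^{-1}J\Delta(g)=J\Omega^{\nu(g)}$ for all~$g\in G$, and
\[
J\,\Delta(\iota_w(g))\,J^{-1}=\Delta(g)\bigl(\Omega\Delta(w)\bigr)^{\nu(g)}=\iota_w(g)\ot\iota_w(g).
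\]
This says that multiplication by~$J$ is a natural isomorphism~$\iota_w^*(V\ot V')\to\iota_w^*V\ot\iota_w^*V'$ of~$RH$--modules. It is compatible with the unit constraints by the statement on augmentations, and with the associativity constraints by~\eqref{eq:cocycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
A local ring is an algebra over~$\Z[1/2]$ or over~$\Z_{(2)}$, and part~(1) covers the first case. For the second case, we apply Lemma~\ref{lem:inner} to the ring~$\Z_{(2)}[G\times G]$, which contains~$G$ by means of~$\Delta$, with the elements
\[
\Omega'=\Delta(w')(w'\ot w'),\qquad\kappa_i=\varepsilon_i\ot1+\widehat N\ot\varepsilon_i
\]
in the roles of~$\zeta$ and~$\eta_i$.

Let us check the hypotheses. Conjugation by~$\Delta(g)$ multiplies both factors of~$\Omega'$ by~$(z\ot z)^{\sigma(g)}$. So~$\Omega'$ commutes with~$\Delta(G)$. As~$w'$ is supported on~$\ker\sigma$, it also follows that the two factors commute with each other, and that~$\Omega'$ has square~$1$. The~$\kappa_i$ are orthogonal idempotents with sum~$1-\widehat N\ot\widehat N$, and~$\Delta(G)$ permutes them as required. They commute with~$\ker\nu\times\ker\nu$, and hence with~$\Omega'$. The image of~$w'$ in the group ring of~$G/N$ is the group element~$c$, so that the image of~$\Omega'$ modulo~$N\times N$ is~$(c\ot c)^2=1$. In other words, we have~$(\Omega'-1)(\widehat N\ot\widehat N)=0$.

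The lemma provides an element~$J'$ of square~$1$ with~$J'\Delta(g)J'=\Delta(g)(\Omega')^{\nu(g)}$. In particular,~$J'$ commutes with~$\Delta(w')$, and
\[
J'\,\Delta(\iota_{w'}(g))\,J'=\Delta(g)\bigl(\Omega'\Delta(w')\bigr)^{\nu(g)}=\iota_{w'}(g)\ot\iota_{w'}(g).
\]
Multiplication by~$J'$ is the required natural isomorphism.
\end{proof}

\subsection{Adams operations}

As in~\cite[Sec.~5]{MS}, we compare characters as functions on the common underlying set of the two groups.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
If~$V$ has the character~$\chi$, then~$F_\bbC(V)$ has the character~$g\mapsto\chi(gw^{\nu(g)})$. If~$\nu(g)$ is odd, then~$\chi$ is constant on~$gK$ by Lemma~\ref{lem:G}(c). Since~$w$ is supported on~$K$ and has augmentation~$1$, we get~$\chi(gw)=\chi(g)$. So the character of~$F_\bbC(V)$ is the function~$\chi$ again.

It remains to see that the~$n$--th powers of~$g$ in~$G$ and in~$H$ are conjugate in~$G$. By~\eqref{eq:conj}, they differ at most by the factor~$z$, and they are equal unless~$\nu(g)$ is odd and~$n\equiv2$ or~$3$ modulo~$4$. In that case~$\nu(g^n)\neq0$, and~$g^nz$ is conjugate to~$g^n$ by Lemma~\ref{lem:G}(c).
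\end{proof}


\section{Spherical group rings, subgroups, and classifying spaces}\label{sec:sphere}

\subsection{Lifting to the sphere}

The following criterion holds for any isomorphism between integral group rings of finite groups. We write~$\bbS_\ell$ for the~$\ell$--complete sphere spectrum.

\begin{proposition}\label{prop:sphere}
Let~$\Phi\colon\Z H\to\Z G$ be a ring isomorphism, and let~$\Pi=H\times G$ act on~$\Z_\ell G$ by~$(h,g)m=\Phi(h)mg^{-1}$. Assume that, for each prime~$\ell$, this module is a direct summand of a finitely generated permutation module over~$\Z_\ell$. Then~$\Phi$ is induced by an equivalence~$\bbS[H]\to\bbS[G]$ of associative ring spectra.
\end{proposition}

\begin{proof}
Fix~$\ell$, and write the module~$\Z_\ell G$ as the image of an idempotent endomorphism~$e$ of~$\Z_\ell[Y]$, where~$Y$ is a finite~$\Pi$--set. Let~$\mathcal A$ be the endomorphism ring of~$Y$ in the Burnside category of~$\Pi$, tensored with~$\Z_\ell$. It is spanned by the finitely many isomorphism classes of diagrams~$Y\leftarrow O\to Y$ with~$O$ a transitive~$\Pi$--set. By means of transfers, the ring~$\mathcal A$ acts on~$\bbS_\ell[Y]$ in the homotopy category of~$\bbS_\ell$--modules with a~$\Pi$--action; see~\cite[V.9]{LMS}. On~$\pi_0$ this gives the usual homomorphism
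\[
\mathcal A\longrightarrow\End_{\Z_\ell\Pi}(\Z_\ell[Y]).
\]
It is surjective, because the orbits~$O\subseteq Y\times Y$ give a basis of the target. Idempotents lift along surjections of finite~$\Z_\ell$--algebras: the subalgebra generated by a preimage is a product of local rings. So~$e$ lifts to an idempotent of~$\mathcal A$.

Let~$M$ be the mapping telescope of this idempotent on~$\bbS_\ell[Y]$. It is an~$\bbS_\ell$--module with a~$\Pi$--action, or equivalently an~$\bbS_\ell[H]$--$\bbS_\ell[G]$--bimodule over~$\bbS_\ell$. As an~$\bbS_\ell$--module, it is a retract of a finite free module, and~$\pi_0M=\Z_\ell G$. The element~$1\in\pi_0M$ gives a map~$\bbS_\ell[G]\to M$ of right~$\bbS_\ell[G]$--modules. A map between retracts of finite free~$\bbS_\ell$--modules is an equivalence as soon as it is bijective on~$\pi_0$, and this one is. The left action on~$M$ now gives a map
\[
\bbS_\ell[H]\longrightarrow\End_{\bbS_\ell[G]}(M)\simeq\bbS_\ell[G]
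\]
of associative~$\bbS_\ell$--algebras. It induces~$\Z_\ell\ot\Phi$ on~$\pi_0$, so that it is an equivalence as well.

The arithmetic square presents~$\bbS[G]$ as the pullback of the diagram
\[
\prod_\ell\bbS_\ell[G]\longrightarrow\Q\ot\prod_\ell\bbS_\ell[G]\longleftarrow\Q G
\]
of associative ring spectra, and likewise for~$H$. The product of the equivalences above, together with its rationalization, identifies the left arrows for~$H$ and for~$G$. The higher homotopy groups of the sphere are finite, so that the middle term is the discrete ring~$(\Q\ot\prod_\ell\Z_\ell)G$. Discrete rings form a full subcategory of associative ring spectra. The compatibility of~$\Q\ot\Phi$ with the right arrows can therefore be checked on~$\pi_0$, where it is clear. Passing to pullbacks gives an equivalence~$\bbS[H]\to\bbS[G]$. It induces~$\Phi$ on~$\pi_0$, since it does so rationally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
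We verify the hypothesis of Proposition~\ref{prop:sphere}. The isomorphism class of the module~$\Z_\ell G$ does not change when~$\Phi$ is conjugated by a unit of~$\Z_\ell G$.

If~$\ell$ is odd, we can therefore use~$\iota_w$. The subgroup~$N\times N$ then permutes the basis~$G$. Its index in~$H\times G$ is a power of~$2$, which is invertible in~$\Z_\ell$. Hence~$\Z_\ell G$ is a summand of the permutation module induced from its restriction to~$N\times N$.

If~$\ell=2$, we can use~$\iota_{w'}$. Consider the decomposition
\[
\Z_2G=\widehat N\Z_2G\oplus\bigoplus_{i\in\Z/4}\varepsilon_i\Z_2G.
\]
The element~$w'$ acts on the first summand as~$c$, so that~$H\times G$ permutes its basis~$\widehat NP$. The other four summands are permuted transitively, with stabilizer~$\ker\nu\times G$. Their sum is thus induced from the module~$\varepsilon_0\Z_2G$ for this subgroup. As~$\iota_{w'}$ is the identity on~$\ker\nu$, that module is a summand of the permutation module~$\Z_2G$ for~$\ker\nu\times G$. Induction preserves summands of permutation modules.
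\end{proof}

\subsection{Subgroups and classifying spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
The bijection is the identity of the underlying set. Since~$G/\langle z\rangle$ and~$H/\langle z\rangle$ are the same group, the subgroups that contain~$z$ are the same in~$G$ and in~$H$, and so is the conjugacy relation among them.

A subgroup of~$G$ that does not contain~$z$ is small by Lemma~\ref{lem:G}(a). The two multiplications agree on it, and so it is a subgroup of~$H$. Conversely, let~$S$ be a subgroup of~$H$ with~$z\notin S$. Suppose that~$g\in S$ has odd~$\nu(g)$. By~\eqref{eq:conj}, all the elements~$g^{4n}$ lie in~$S$. One of them is~$z$, by Lemma~\ref{lem:G}(a) applied to~$\langle g\rangle\leqslant G$. This contradiction shows that~$\nu$ is even on~$S$, so that~$S$ is a subgroup of~$G$.

Now let~$S$ be a subgroup with~$z\notin S$, let~$g$ be any element, and put~$S'=gSg^{-1}$. By~\eqref{eq:conj}, the conjugate of~$S$ by~$g$ in~$H$ is
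\[
S''=\{\,z^{\nu(g)\sigma(h)}h\,|\,h\in S'\,\}.
\]
Since~$S'$ is small, Lemma~\ref{lem:G}(b) shows that~$S''=kS'k^{-1}$ for some~$k\in K$. Conjugation by~$k$ is the same map in~$G$ and in~$H$. So~$S'$ and~$S''$ are conjugate in both groups, and the two conjugacy classes of~$S$ coincide.

Finally, the number of fixed points of a subgroup~$S_1$ on~$G/S$ is~$|G/S|$ times the proportion of the conjugates of~$S$ that contain~$S_1$. The tables of marks are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(6)]
Dividing by a normal subgroup of order prime to~$\ell$ does not change the homology with coefficients in~$\F_\ell$. Hence it does not change the~$\ell$--completion of the classifying space~\cite[I.5.5]{BK}. For odd~$\ell$ we use~$G/\langle z\rangle=H/\langle z\rangle$. For~$\ell=2$ we use the map~$g\mapsto gc^{\nu(g)}$. By~\eqref{eq:cP}, it is an isomorphism from~$H/N=(P,\circ)$ to~$G/N=P$.
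\end{proof}

Together with Proposition~\ref{prop:noniso}, this completes the proof of Theorem~\ref{thm:main}.


\section{Characteristic two, remarks, and a question}\label{sec:final}

The hypothesis in part~(1) of Theorem~\ref{thm:main} cannot be dropped. The argument is that of Etingof and Gelaki~\cite{EG}; compare~\cite{Gelaki} for finite group schemes.

\begin{proposition}\label{prop:two}
Let~$\K$ be an algebraically closed field of characteristic~$2$, and let~$G_1$ and~$G_2$ be finite groups. If the categories~$\Rep(\K G_1)$ and~$\Rep(\K G_2)$ of finite-dimensional representations are equivalent as~$\K$--linear monoidal categories, then~$G_1\cong G_2$.
\end{proposition}

\begin{proof}
By~\cite[Sec.~5.14]{EGNO}, the Hopf algebra~$\K G_2$ is isomorphic to~$\K G_1$ with the comultiplication~$J\Delta J^{-1}$ for some Drinfeld twist~$J$. Then~$\mathcal R=J_{21}^{-1}J$ is a triangular structure on~$\K G_1$. The map~$\phi\mapsto(\phi\ot\id)(\mathcal R)$ is an algebra homomorphism from the algebra of functions on~$G_1$ onto a Hopf subalgebra~$\K D$ of~$\K G_1$. So~$\K D$ is commutative and semi-simple, and the subgroup~$D$ is abelian of odd order, say~$2m+1$.

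The element~$\mathcal R_{21}=\mathcal R^{-1}$ arises from~$\mathcal R$ by applying the antipode to one factor. Hence~$\mathcal R$ lies in~$\K D\ot\K D$, where it is a bicharacter on the dual group of~$D$. In particular, we have~$\mathcal R^{2m+1}=1$, and~$\mathcal R^m$ is a twist. Since~$\Delta$ is cocommutative,~$\mathcal R$ commutes with~$\Delta(G_1)$. Therefore~$J\mathcal R^m$ is a twist that gives the same comultiplication as~$J$, and
\[
(J\mathcal R^m)_{21}^{-1}(J\mathcal R^m)=\mathcal R^{2m+1}=1.
\]
The two categories are thus equivalent as symmetric monoidal categories. Tannaka duality and the uniqueness of fibre functors over~$\K$ give~$G_1\cong G_2$; see~\cite[Prop.~2.8, Thm.~3.2]{DM}.
\end{proof}

\begin{remark}
The order of our groups involves the prime~$2$ and one other prime. Neither can be avoided. Groups of odd order are determined by the monoidal category of complex representations~\cite{EG}, and groups of prime power order are determined by the integral group ring~\cite{RS}.
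\end{remark}

\begin{remark}
The isomorphism~$\Phi$ and properties~(1)--(4) and~(6) pass to direct products. The groups~$G^i\times H^{n-i}$ for~$0\leqslant i\leqslant n$ are pairwise non-isomorphic by the Krull--Remak--Schmidt theorem. So there is no bound on the number of groups that share these invariants.
\end{remark}

\begin{remark}
Hoehnke and Johnson~\cite{HJ} gave another answer to Brauer's question: the~$1$--,~$2$--, and~$3$--characters of Frobenius determine a finite group. For our groups the~$3$--characters are needed. By~\cite{JMS}, two groups have the same~$1$-- and~$2$--characters if there is a bijection~$\phi$ between them that matches conjugacy classes, and for which~$\phi(gh)$ is always conjugate to the product of~$\phi(g)$ and~$\phi(h)$. Our groups have the same conjugacy classes, since they have the same characters. Put~$\phi(g)=z^{\sigma(g)}g$ if~$\nu(g)=3$, and~$\phi(g)=g$ otherwise. This preserves each class by Lemma~\ref{lem:G}(c). Both~$\phi(gh)$ and~$\phi(g)\circ\phi(h)$ lie in~$\{gh,zgh\}$, and they are equal when~$\nu(gh)$ and~$\sigma(gh)$ vanish. In all other cases~$gh$ is conjugate to~$zgh$, by parts~(b) and~(c) of Lemma~\ref{lem:G}.
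\end{remark}

Parts~(4) and~(5) of Theorem~\ref{thm:main} say that~$G$ and~$H$ have the same spectra with a group action, and the same Burnside ring. Both are parts of genuine equivariant stable homotopy theory. That theory also involves the Weyl groups of all subgroups, and our construction does not control these. We leave the following open.

\begin{question}
Is a finite group determined by its stable~$\infty$--category of genuine equivariant spectra, taken without the smash product? Is it determined by its category of integral Mackey functors?
\end{question}


\end{document}
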